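# A short proof of the characterization of substitution invariant three-interval exchange words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baláži, Masáková and Pelantová characterized the non-degenerate three-interval exchange words that are fixed by a primitive substitution. Their proof rests on a spectral analysis by Arnoux, Berthé, Masáková and Pelantová, which in turn uses Adamczewski's theorems on balances. We give a short elementary proof of the whole characterization. It uses only the minimality of irrational rotations and the solvability of Pell's equation.

## 1. Introduction

### The theorem

Consider the exchange of three intervals of lengths $\alpha_1,\alpha_2,\alpha_3>0$ with permutation $(321)$, and a starting point $x_0$. Put

$$
\mu=\alpha_1+2\alpha_2+\alpha_3,\qquad
\varepsilon=\frac{\alpha_1+\alpha_2}{\mu},\qquad
l=\frac{\alpha_1+\alpha_2+\alpha_3}{\mu},\qquad
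c=-\frac{x_0}{\mu},
$$

$$
d=c+l,\qquad p=d-1+\varepsilon,\qquad q=c+\varepsilon .
$$

The change of variable $x\mapsto (x-x_0)/\mu$ moves the starting point to $0$ and the domain to $I=[c,d)$. The three intervals become

$$
I_A=[c,p),\qquad I_B=[p,q),\qquad I_C=[q,d),
$$

and the exchange becomes the bijection $Tx=x+t(a)$ for $x\in I_a$, where

$$
t(A)=1-\varepsilon,\qquad t(C)=-\varepsilon,\qquad t(B)=t(A)+t(C).
$$

Let $z_n=T^n0$. The *3iet word* $u=\cdots u_{-1}|u_0u_1\cdots$ is defined by $z_n\in I_{u_n}$. We write $u^+=u_0u_1\cdots$.

Let $\Gamma=\mathbb Z+\mathbb Z\varepsilon$, the group generated by $t(A)$ and $t(C)$. Write $x\equiv y$ if $x-y\in\Gamma$. As in [3, 4], the word $u$ is *non-degenerate* if $\varepsilon\notin\mathbb Q$ and $l\notin\Gamma$. The second condition says that

$$
c\not\equiv d .
$$

By (O1) below, non-degeneracy is Keane's condition that the orbits of $p$ and $q$ be infinite and disjoint.

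A substitution $\varphi$ of $\{A,B,C\}^*$ is *primitive* if, for some $k$, every word $\varphi^k(a)$ contains every letter. It *fixes* $u$ if $u=\cdots\varphi(u_{-1})|\varphi(u_0)\varphi(u_1)\cdots$. Conjugation in a quadratic field is denoted by $x\mapsto x'$.

**Theorem** (Baláži–Masáková–Pelantová [4]). *A non-degenerate 3iet word $u$ is fixed by a primitive substitution if and only if the following three conditions hold.*

* **(i)** *$\varepsilon$ is a Sturm number, that is, a quadratic irrational with $\varepsilon'\notin(0,1)$.*
* **(ii)** *$c,l\in\mathbb Q(\varepsilon)$.*
* **(iii)** *Both $-c'$ and $c'+l'$ lie in $[\min(\varepsilon',1-\varepsilon'),\ \max(\varepsilon',1-\varepsilon')]$.*

We prove necessity assuming only that $u^+$ is fixed, and sufficiency for $u$. The theorem therefore holds for $u^+$ as well.

The statement in the arXiv version of [4] has $c'$ in place of $-c'$. This is a misprint: the proof there uses $-c'$, and so does the restatement in [2]. Section 5 shows that the sign matters.

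### Earlier work

The Sturmian analogue is due to Yasutomi [11]; other proofs are in [5, 6]. For three intervals, the only proof I know is spread over two papers.

* Arnoux, Berthé, Masáková and Pelantová [3] prove that (i) and (ii) are necessary. They also show that $t$ is an eigenvector of the incidence matrix and that its eigenvalue is a quadratic unit. They treat cubic and quadratic Perron eigenvalues separately. Their tools are Perron–Frobenius theory, letter frequencies, two results of Adamczewski on balances [1], and the non-existence of cubic Salem numbers.
* Baláži, Masáková and Pelantová [4] start from these results and from a structure theorem for cut-and-project sets [7]. They translate invariance into the existence of a homothetic first return map with exactly three return names. They then obtain (iii) by locating the "ancestors" of the discontinuities.

The reformulation through Sturmian words and morphisms in [2, 4] is deduced from the theorem, so it is not a second proof.

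### What is new

The contribution is the proof, which uses none of the results just listed. It makes three simplifications.

1. The eigenvector property follows from one observation: $u$ has factors $vBw$ and $vACw$ with $v$ and $w$ arbitrarily long. This replaces the spectral and balance theory.
2. Conditions (ii) and (iii) are both read off from the two endpoints in a single set equation. For necessity we never need to show that the eigenvalue is a unit, or that the substitution comes from a first return map.
3. For sufficiency we cut $u$ into blocks and check directly that the $n$-th block depends only on $u_n$. No description of an induced map or its discontinuities is needed.

Several ideas are borrowed. Ordering an orbit by Galois conjugation, and rescaling by a unit that fixes the classes of $c$ and $d$, come from [4, 5]; Section 4 is a streamlined form of that argument. Splitting $B$ into $AC$ or $CA$ appears in [3], as does the standard fact (O4). The set equation is the usual one for Rauzy fractals [10], applied to Sturmian words in [6]. Step 1 of Section 3 is close in spirit to the rigidity theorem of Kellendonk and Sadun for model sets [9].

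## 2. Orbits and endpoints

Assume from now on that $u$ is non-degenerate.

### Orbits

Let $R$ be the rotation $x\mapsto x-\varepsilon \pmod 1$ of $[c,c+1)$. It agrees with $T$ on $I_A\cup I_C$. It maps $I_B$ onto $[d,c+1)$, and $R^2=T$ on $I_B$. So a $T$-orbit is an $R$-orbit with the points outside $I$ deleted, as observed in [8]. Since $R$ is an irrational rotation, we get the following two facts.

**(O1)** For $x\in I$, the map $k\mapsto T^kx$ is a bijection from $\mathbb Z$ onto $\{y\in I: y\equiv x\}$.

**(O2)** For each interval $J\subset I$ of positive length there is an $n$ such that any $n$ consecutive points of any $T$-orbit include a point of $J$.

Extend $t$ additively to finite words. Say that $x\in I$ *reads* $w=w_0\cdots w_{n-1}$ if $T^kx\in I_{w_k}$ for $0\le k<n$. In that case $T^nx=x+t(w)$. In particular, $z_n=t(u_0\cdots u_{n-1})$ for $n\ge0$.

**(O3)** The words read by points of $I$ are exactly the factors of $u^+$.

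Indeed, if $x$ reads $w$, then so do all points slightly to the right of $x$. By (O2) these include some $z_n$ with $n\geq 0$. The converse is clear.

**(O4)** For each $\delta>0$, two points that read the same sufficiently long word are less than $\delta$ apart.

Indeed, take $n$ from (O2) for $J=I\cap(d-\delta,d)$. Let $x<y$ read the same word of length at least $n$, and choose $0\le k<n$ with $T^kx\in J$. Then $y-x=T^ky-T^kx<\delta$.

### Endpoints

For each letter $a$ and each of the two endpoints $y$ of $I_a$, draw an arrow $y\xrightarrow{a}y+t(a)$. The six arrows form two triangles:

$$
\begin{aligned}
c\text{-arrows:}&\qquad q\xrightarrow{\,C\,}c\xrightarrow{\,A\,}Tc, &\qquad& q\xrightarrow{\,B\,}Tc;\\
d\text{-arrows:}&\qquad p\xrightarrow{\,A\,}d\xrightarrow{\,C\,}Tp, &\qquad& p\xrightarrow{\,B\,}Tp.
\end{aligned}
$$

Here $Tc=c+1-\varepsilon$ and $Tp=d-\varepsilon$. For $e\in\{c,d\}$, both ends of an $e$-arrow are congruent to $e$.

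### The meaning of condition (iii)

In this subsection suppose that (i) and (ii) hold. By (i), the numbers $t(A)'=1-\varepsilon'$ and $t(C)'=-\varepsilon'$ have the same sign $\sigma\in\{1,-1\}$. For $x\in\mathbb Q(\varepsilon)$ put $x^*=\sigma x'$. This map is additive, and

$$
(\lambda x)^*=\lambda'x^*\quad\text{for }\lambda\in\mathbb Q(\varepsilon),\qquad\qquad t(a)^*>0\quad\text{for every letter }a .
$$

Thus $x^*$ increases strictly along every $T$-orbit in $\mathbb Q(\varepsilon)$, and along every arrow. Put

$$
H_c=[\,q^*,(Tc)^*\,],\qquad H_d=[\,p^*,(Tp)^*\,].
$$

Then $H_e$ contains $x^*$ for both ends $x$ of every $e$-arrow. In particular, $e^*\in H_e$.

The endpoints of $\sigma H_c$ are $c'+\varepsilon'$ and $c'+(1-\varepsilon')$. Those of $\sigma H_d$ are $d'-(1-\varepsilon')$ and $d'-\varepsilon'$. Therefore

$$
\text{(iii)}\iff 0\in H_c\ \text{ and }\ 0\in H_d. \tag{1}
$$

## 3. Necessity

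Let a primitive substitution $\varphi$ fix $u^+$. Replacing it by a power, we may assume that every $\varphi(a)$ contains every letter.

**Step 1. There is a real $\lambda$ with $t(\varphi(w))=\lambda\, t(w)$ for all words $w$.**

Put $h=t\circ\varphi$. We first show that $h(B)=h(A)+h(C)$.

For $n\geq1$, the point $T^{-n}p$ reads a word $vBw$ with $|v|=|w|=n$. Since $p\equiv d\not\equiv c\equiv q$, (O1) shows that no point $T^kp$ with $k\ne0$ equals $c$, $p$ or $q$. Hence, for small $\eta>0$, the point $T^{-n}p-\eta$ reads $vACw$:

$$
T^{-n}p-\eta\ \xrightarrow{\ v\ }\ p-\eta\ \xrightarrow{\ A\ }\ d-\eta\ \xrightarrow{\ C\ }\ Tp-\eta\ \xrightarrow{\ w\ }\ T^{n+1}p-\eta .
$$

By (O3), both $vBw$ and $vACw$ are factors of $u^+$. So are their images under $\varphi$. Let $x$ read $\varphi(vBw)$ and let $y$ read $\varphi(vACw)$. Then:

* $x$ and $y$ both read $\varphi(v)$;
* $x+h(vB)$ and $y+h(vAC)$ both read $\varphi(w)$.

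The words $\varphi(v)$ and $\varphi(w)$ have length at least $n$. Given $\delta>0$, take $n$ large and apply (O4) to both pairs. This gives $|h(B)-h(AC)|<2\delta$. Hence $h(B)=h(A)+h(C)$.

Now put $\lambda=h(A)-h(C)$. Since $t(A)-t(C)=1$, the additive function $h-\lambda t$ takes values $\kappa,2\kappa,\kappa$ on $A,B,C$, for some real $\kappa$. It is bounded on the prefixes of $u^+$, because $t$ maps prefixes into $I$ and $\varphi$ maps prefixes to prefixes. So $\kappa=0$.

**Step 2. Condition (i) holds, $\lambda$ is an irrational element of $\mathbb Q(\varepsilon)$, $\lambda'>1$, and $\lambda\Gamma\subset\Gamma$.**

Count the letters of $\varphi(A)$ and $\varphi(C)$, treating each $B$ as $AC$. Step 1 gives positive integers $m_1,\dots,m_4$ with

$$
\lambda t(A)=m_1t(A)+m_2t(C),\qquad \lambda t(C)=m_3t(A)+m_4t(C).
$$

So $\lambda\Gamma\subset\Gamma$. The number $r=t(C)/t(A)=\varepsilon/(\varepsilon-1)$ is negative and irrational, and it satisfies

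$$
\lambda=m_1+m_2r,\qquad m_2r^2+(m_1-m_4)r-m_3=0 .
$$

Thus $r$, $\varepsilon$ and $\lambda$ are irrationals in the same quadratic field. Since $rr'=-m_3/m_2<0$, we have $r'=\varepsilon'/(\varepsilon'-1)>0$. This gives $\varepsilon'\notin[0,1]$ and $\lambda'=m_1+m_2r'>1$.

**Step 3. Condition (ii) holds.**

The prefixes of $u^+=\varphi(u^+)$ are exactly the words $\varphi(u_0\cdots u_{n-1})s$, where $n\ge0$ and $s$ is a prefix of $\varphi(u_n)$. The value of $t$ on such a word is $\lambda z_n+t(s)$. Taking closures and using (O2), we get the set equation

$$
[c,d]=\bigcup_{a\in\{A,B,C\}}\ \ \bigcup_{s\text{ prefix of }\varphi(a)}\bigl(\lambda\,\overline{I_a}+t(s)\bigr).
$$

Each $e\in\{c,d\}$ must be an endpoint of one of the intervals on the right. So

$$
e=\lambda y+t(s) \tag{2}
$$

for some letter $a$, some endpoint $y$ of $I_a$ and some prefix $s$ of $\varphi(a)$. Fix such a representation for each $e$, and let $\hat e\in\{c,d\}$ be such that $y\xrightarrow{a}y+t(a)$ is an $\hat e$-arrow.

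Since $y\equiv\hat e$ and $\lambda\Gamma\subset\Gamma$, equation (2) gives $e\equiv\lambda\hat e$. As $c\not\equiv d$, it follows that $\hat c\ne\hat d$. So $e\mapsto\hat e$ permutes $\{c,d\}$, and its square is the identity. Therefore

$$
e\equiv\lambda\hat e\equiv\lambda^2e .
$$

Thus $(1-\lambda^2)e\in\Gamma$, and $\lambda^2\neq1$ because $\lambda$ is irrational. Hence $c,d\in\mathbb Q(\varepsilon)$, which is (ii).

**Step 4. Condition (iii) holds.**

The map $x\mapsto x^*$ is now available. In (2), $s$ is a prefix of $\varphi(a)$, so

$$
0\le t(s)^*\le t(\varphi(a))^*=\lambda'\,t(a)^* .
$$

Applying $*$ to (2) and dividing by $\lambda'$, we obtain

$$
e^*/\lambda'\in[\,y^*,(y+t(a))^*\,]\subset H_{\hat e}.
$$

Since $\{\hat c,\hat d\}=\{c,d\}$, each of $H_c$ and $H_d$ contains one of the numbers $c^*/\lambda'$ and $d^*/\lambda'$.

The same argument applies to $\varphi^k$, with $\lambda^k$ in place of $\lambda$. So, for every $k\geq1$, each of $H_c$ and $H_d$ contains one of $c^*/(\lambda')^k$ and $d^*/(\lambda')^k$. These numbers tend to $0$ and the intervals are closed. Hence both intervals contain $0$, and (1) gives (iii). ∎

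## 4. Sufficiency

Assume (i), (ii) and (iii).

**Step 1. A scaling factor.**

We find $\lambda\in\mathbb Q(\varepsilon)$ such that

$$
0<\lambda<1<\lambda',\qquad \lambda x\equiv x\equiv\lambda^{-1}x\quad\text{for all }x\in L:=\Gamma+\mathbb Zc+\mathbb Zd. \tag{3}
$$

Write $\mathbb Q(\varepsilon)=\mathbb Q(\sqrt D)$ with $D$ a positive non-square integer. Every element of this field has a positive integer multiple in $\Gamma$, and $L$ is finitely generated. After replacing $\sqrt D$ by an integer multiple, we may therefore assume $\sqrt D\,L\subset\Gamma$. Then also $DL\subset\sqrt D\,\Gamma\subset\Gamma$.

By Lagrange's theorem on Pell's equation, there are positive integers $X,Y$ with $X^2-DY^2=1$. Put $\lambda=(X-Y\sqrt D)^2$. Then

$$
\lambda=1+2DY^2-2XY\sqrt D,\qquad \lambda^{-1}=\lambda'=1+2DY^2+2XY\sqrt D,
$$

and (3) follows.

**Step 2. Cutting $u$ into blocks.**

We have $\lambda z_n\in\Gamma$ by (3). Also $\lambda z_n\in I$, because $I$ is an interval containing $0$ and $z_n$. By (O1),

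$$
\lambda z_n=z_{N(n)}
$$

for a unique integer $N(n)$, and $N(0)=0$. The sequence $z_n^*$ is strictly increasing and $z_{N(n)}^*=\lambda'z_n^*$, so $N$ is strictly increasing. Hence

$$
u=\cdots W_{-1}|W_0W_1\cdots,\qquad\text{where } W_n=u_{N(n)}\cdots u_{N(n+1)-1},
$$

and $t(W_n)=\lambda z_{n+1}-\lambda z_n=\lambda t(u_n)$.

**Step 3. The block $W_n$ depends only on the letter $u_n$.**

Let $u_n=a$, and put $G_n=\{z_k-z_{N(n)}: N(n)<k<N(n+1)\}$. The points $z_k$ list $\Gamma\cap I$ in increasing order of $z_k^*$, so

$$
G_n=\{g\in\Gamma:\ 0<g^*<\lambda't(a)^*,\ \ \lambda z_n+g\in I\}. \tag{4}
$$

The letter $a$ and the set $G_n$ determine $W_n$. To see this, list the elements $g$ of $G_n\cup\{0,\lambda t(a)\}$ in increasing order of $g^*$. The successive differences are the values of $t$ on the letters of $W_n$, and $t(A),t(B),t(C)$ are distinct.

Suppose, for a contradiction, that $u_m=u_n=a$ with $z_m<z_n$, and that some $g$ lies in exactly one of $G_m$ and $G_n$. By (4), exactly one of $\lambda z_m+g$ and $\lambda z_n+g$ lies in $[c,d)$. So

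$$
\lambda z_m+g<e\le\lambda z_n+g\qquad\text{for some }e\in\{c,d\}.
$$

Put $y=(e-g)/\lambda$. Then $z_m<y\le z_n$, so $y$ is an interior point of $I_a$. By (3), $y\equiv e$. The inequalities $0<g^*<\lambda't(a)^*$ become

$$
y^*<e^*/\lambda'<(Ty)^*. \tag{5}
$$

On the other hand, $H_e$ contains $e^*$, and it contains $0$ by (1). Since $\lambda'>1$,

$$
e^*/\lambda'\in H_e. \tag{6}
$$

The points $x\in I$ with $x\equiv e$ form a single orbit, along which $x^*$ increases strictly. The corresponding intervals $[x^*,(Tx)^*]$ therefore meet only at endpoints. If $e=d$, then $H_e$ is the interval with $x=p$. If $e=c$, then $H_e$ is the union of the intervals with $x=q$ and $x=Tq=c$.

So (5) and (6) force $y\in\{c,p,q\}$. This is impossible, because $y$ is interior to $I_a$.

**Step 4. The substitution.**

Every letter occurs in $u$ by (O2). So, by Step 3, the rule $\varphi(u_n)=W_n$ defines a substitution. By Step 2 it fixes $u$ and satisfies $t\circ\varphi=\lambda t$. For each letter $a$,

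$$
t(\varphi^k(a))^*=(\lambda')^k\,t(a)^*\longrightarrow\infty ,
$$

so the words $\varphi^k(a)$ are factors of $u$ whose lengths tend to infinity. By (O2), every sufficiently long factor contains all three letters. Hence $\varphi$ is primitive. This completes the proof of the theorem. ∎

## 5. Two examples

**The construction.** Take $\varepsilon=\sqrt2-1$, $l=1/\sqrt2$ and $c=0$. Conditions (i)–(iii) hold, and $\lambda=3-2\sqrt2$ satisfies (3). Cutting $u^+$ into blocks gives $(ACBBC)(ACBC)(ACBBCBBC)\cdots$. Since $u^+$ begins with $ACB$, the substitution is

$$
A\mapsto ACBBC,\qquad B\mapsto ACBBCBBC,\qquad C\mapsto ACBC .
$$

**The sign in (iii).** Take $\varepsilon=1/\sqrt2$, $l=4/5$ and $c=-3/4$. The word is non-degenerate, and the interval in (iii) is $[-1/\sqrt2,\ 1+1/\sqrt2]$. It contains $-c'=3/4$ and $c'+l'=1/20$, so the word is fixed by a primitive substitution. It does not contain $c'=-3/4$. Thus $-c'$ cannot be replaced by $c'$ in the theorem.
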